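\documentclass[a4paper,10pt]{article}
\usepackage[left=3cm,top=2cm,bottom=2cm,right=2.2cm,includehead,includefoot]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ah}{\widehat{\mathcal{A}}}
\newcommand{\Rb}{\mathcal{R}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
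\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tY}{\widetilde{\mathcal{Y}}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}

\title{Igusa varieties and Mantovan's formula \\ for non-proper moduli spaces of global \textit{G}-shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the analytification of an Igusa variety over a function field with the fiber product of the Igusa stack and a Fargues--Scholze chart. This yields Mantovan's formula for the compactly supported cohomology of moduli spaces of global $G$-shtukas, for every reductive group and with no properness assumption. The formula contains no vanishing cycles. It holds for complexes with rational, integral or modular coefficients, and it respects the action of the full adelic group and of one local Weil group for each leg.
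\end{abstract}

\section*{Introduction}

Mantovan's formula \cite{Man}, which grew out of the work of Harris and Taylor \cite{HT}, computes the cohomology of a Shimura variety from that of Rapoport--Zink spaces and Igusa varieties. Neupert \cite{N} carried it over to moduli spaces of global $G$-shtukas. For a reductive group over a finite field and legs specializing to distinct places, his Main Theorem 2 writes the alternating sum of the compactly supported cohomology groups as
\[
\sum_b\sum_{d,e,f}(-1)^{d+e+f}\operatorname{Tor}_d^{\cH(J_b)}\bigl(H^e_c(\mathbf{M}_b,R\Psi\mathbb{Q}_\ell),\,H^f_c(\Ig^b,R\Psi\mathbb{Q}_\ell)\bigr).
\]
Here $\mathbf{M}_b$ is the reduced fiber of a Rapoport--Zink space and $\Ig^b$ is an Igusa variety. That theorem has three limitations. It assumes that the connected components of the moduli space are proper, which already fails for Drinfeld's shtukas of rank two. It keeps track only of the adelic group away from the legs and of the Galois group of a finite field. Finally, it involves two sheaves of vanishing cycles, and \cite{N} ends with the problem of whether they can be eliminated. In this article we prove a formula free of all three limitations, for arbitrary reductive groups over the function field and for legs that may collide.

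We first introduce the objects involved. Let $G$ be a connected reductive group over the function field $F$ of a curve $C/\Fq$. Fix places $(x_i)_{i\in I}$, not necessarily distinct, and a finite set $Z$ of places containing them and all bad places of $G$. Put $U=C\setminus Z$. It is convenient to combine the groups $G_{F_x}$ for $x\in Z$ into one reductive group $H$ over $\Fq((z))$. For $b$ in the Kottwitz set $B(H)$, the Igusa variety at infinite level is the perfect scheme
\[
\Ig^b(R)=\begin{Bmatrix}\text{$G$-bundles on $U_R$ with a Frobenius structure and a full level structure,}\\ \text{together with an isomorphism to $(H,b\sigma)$ over $R((z))$}\end{Bmatrix}.
\]
It carries an action of $J_b\times G(\Ad^Z)$, where $J_b$ is the $\sigma$-centralizer of $b$. Li-Huerta \cite{LH} introduced the stack of bundles with Frobenius structure on the \emph{analytic} curve attached to $U$. We denote its version with full level structure by $\cI$ and call it the Igusa stack. Restriction to the punctured discs around $Z$ gives a morphism $\loc_\infty$ from $\cI$ to the stack $\Bun_H$ of bundles on the Fargues--Fontaine curve.

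Our approach is to evaluate $\Ig^b$ on perfectoid rings $R$, without asking for good reduction. The Frobenius of such a point is given near $Z$ by convergent Laurent series, whereas the isomorphism with $(H,b\sigma)$ is only formal. It does converge, however, on the graded pieces of a filtration whose order is opposite to the Harder--Narasimhan order. Filtrations of this kind are parametrized by the charts $\tY_b\to\Bun_H$ of Fargues and Scholze \cite{FS}. Let $i_b\colon\Bun_H^b\to\Bun_H$ be the inclusion of the stratum of $b$, and let $\Lambda$ be $\Qlb$, $\overline{\mathbb{Z}}_\ell$ or $\overline{\mathbb{F}}_\ell$.

\begin{maintheorem}\label{main1}
Let $b\in B(H)$.\\
a) The analytification of the Igusa variety fits into a $J_b\times G(\Ad^Z)$-equivariant cartesian square
\[
\xymatrix{(\Ig^b)^\Diamond\ar[r]\ar[d]&\tY_b\ar[d]\\ \cI\ar[r]^-{\loc_\infty}&\Bun_H.}
\]
b) There is a $J_b\times G(\Ad^Z)$-equivariant isomorphism $i_b^!\,\loc_{\infty!}\Lambda\cong R\Gamma_c(\Ig^b,\Lambda)$.
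\end{maintheorem}

This square takes over the role that the product decomposition of Newton strata plays in \cite{Man} and \cite{N}. The special fiber of the moduli space is never compared with the generic fiber, so properness is not needed.

Now let $V=\boxtimes_{i\in I}V_i$ be a representation of $({}^LG)^I$ over $\Lambda$. Let $\Sht$ be the geometric generic fiber of the tower of moduli spaces of global $G$-shtukas bounded by $V$, and let $\cS_V$ be its Satake sheaf. Its cohomology carries an action of $G(\Ad)\times W$, where $W=\prod_{i\in I}W_{F_{x_i}}$. Let $\cM_{b,K}$ be the corresponding moduli space of local shtukas of level $K\subset\prod_{x\in Z}G(F_x)$. It is non-empty only for $b$ in a finite set $B(V)$. Write $d_b=\langle2\varrho,\nu_b\rangle$ and let $\DD$ denote Verdier duality.

\begin{maintheorem}\label{main2}
The complex $R\Gamma_c(\Sht,\cS_V)$ has a canonical finite $G(\Ad)\times W$-equivariant filtration with graded pieces
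\[
\gr^m\cong\bigoplus_{b\in B(V),\ d_b=m}\ \varinjlim_K\ R\Hom_{J_b}\bigl(R\Gamma_c(\cM_{b,K},\DD\cS_V),\ R\Gamma_c(\Ig^b,\Lambda)\bigr).
\]
In particular there is a spectral sequence $E_1^{m,n}=H^{m+n}(\gr^m)\Rightarrow H_c^{m+n}(\Sht,\cS_V)$ of $G(\Ad)\times W$-representations.
\end{maintheorem}

If the bounds are minuscule and $\Sht$ has dimension $\delta$, then $\cS_V=\Lambda[\delta](\delta/2)$. In this case $R\Gamma_c(\Sht,\Lambda)$ is built from the complexes
\[
\varinjlim_KR\Hom_{J_b}\bigl(R\Gamma_c(\cM_{b,K},\Lambda),R\Gamma_c(\Ig^b,\Lambda)\bigr)(-\delta)[-2\delta],
\]
which is the shape of Mantovan's original formula. In general the cohomology groups are not admissible, and an identity of virtual representations would carry no information. When the Igusa varieties are quasi-compact modulo the center, such an identity follows from the filtration (corollary \ref{cor:virtual}). There is also a version with tensor products (corollary \ref{cor:tor}).

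The closest earlier result is Li-Huerta's theorem that $R\Gamma_c(\Sht,\cS_V)$ is obtained by applying a Hecke operator to the direct image of $\Lambda$ on $\Bun_H$. We use it in an essential way. It is also pointed out in \cite{LH} that his stack encodes Igusa varieties. What we add is the description of its pullback to the charts, and with it the computation of all costalks of this direct image. The local ingredient, proposition \ref{prop:chart}, is an equal characteristic form of a theorem of Gleason, Ivanov and Zillinger \cite[theorem 6.13]{GIZ}, see also \cite{GHILZ}. The reverse filtration behind it goes back to de Jong \cite{dJ}. We give a direct proof of the statement that we need.

Igusa varieties for general groups were constructed by Hamacher and Kim \cite{HK}; see there for related work of Wei\ss{} and Sempliner. Eteve and Xue \cite{EX} proved that nearby cycles at a place commute with compactly supported cohomology on stacks of shtukas. As suggested in \cite{HK}, this offers another approach to the properness assumption, parallel to that of Lan and Stroh \cite{LS} for Shimura varieties. We do not use it. For Shimura varieties, filtrations coming from the stalks $i_b^*$ appear in \cite{Ko}, \cite{DHKZ} and \cite{CHZ}. They involve other support conditions on the Igusa varieties.

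The paper is organized as follows. Section \ref{sec:local} contains the local theory. Section \ref{sec:global} recalls global shtukas and the Igusa stack. Main theorem \ref{main1}a) is proved in section \ref{sec:igusa}. Section \ref{sec:cohom} deals with the cohomology: main theorem \ref{main1}b) is proved in \ref{subsec:costalk} and main theorem \ref{main2} in \ref{subsec:formula}. The last subsection returns to the vanishing cycles of \cite{N}.

\section{Notations}

The following objects are fixed throughout.
\begin{itemize}
\item $k$ is an algebraic closure of a finite field $\Fq$ of characteristic $p$.
\item $C$ is a smooth projective geometrically connected curve over $\Fq$, with function field $F$ and adeles $\Ad$. A place $x$ has completion $F_x$, ring of integers $O_x$ and residue field $\mathbb{F}_x$.
\item $G$ is a connected reductive group over $F$, and $\cG$ is a parahoric model of $G$ over $C$.
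\item $(x_i)_{i\in I}$ is a finite family of places and $W=\prod_{i\in I}W_{F_{x_i}}$ is the product of their Weil groups. We fix embeddings $W_{F_{x_i}}\subset W_F$.
\item $Z$ is a non-empty finite set of places containing the $x_i$, such that $\cG$ is reductive over $U=C\setminus Z$. We put $F_Z=\prod_{x\in Z}F_x$ and $\mathbb{F}_Z=\prod_{x\in Z}\mathbb{F}_x$, and $K_0=\prod_{u\notin Z}\cG(O_u)\subset G(\Ad^Z)$.
\item $z\in F$ is a uniformizer at every $x\in Z$. We put $E=\Fq((z))$ and $\breve E=k((z))$, so that $F_Z=\mathbb{F}_Z\otimes_{\Fq}E$.
\item $H=\operatorname{Res}_{F_Z/E}G$. An $H$-torsor over a base $T$ is the same as a $G$-torsor over $T\otimes_EF_Z$. Hence $H(E)=G(F_Z)$, $B(H)=\prod_{x\in Z}B(G_{F_x})$ and $\Bun_H=\prod_{x\in Z}\Bun_{G_{F_x}}$.
\item For each class in $B(H)$ we fix a representative $b\in H(\breve E)$. Then $J_b$ is the locally profinite group $\{g\in H(\breve E)\mid gb=b\sigma(g)\}$. We put $d_b=\langle2\varrho,\nu_b\rangle\in\mathbb{Z}_{\geq0}$, where $\nu_b$ is the Newton point and $2\varrho$ is the sum of the positive roots.
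\item $\Lambda\in\{\Qlb,\overline{\mathbb{Z}}_\ell,\overline{\mathbb{F}}_\ell\}$ with $\ell\neq p$, and $V=\boxtimes_{i\in I}V_i$ for representations $V_i$ of ${}^LG$ on finite free $\Lambda$-modules.
\end{itemize}
The Frobenius $\sigma$ is the $q$-th power map on the test ring, and is the identity on $C$ and on $z$. By $S=\Spa(R,R^+)$ we always mean an affinoid perfectoid space over $k$. All v-stacks are defined on such $S$, and $*$ is the final one. For a scheme or stack $Y$ over $k$, the analytification $Y^\Diamond$ is the v-stack attached to $S\mapsto Y(R)$. It depends only on the perfection of $Y$. We write $C_R$, $U_R$ for the schemes over $R$, and $C_S$, $U_S$ for the associated adic spaces over $S$.

Torsors on schemes and on sousperfectoid spaces are freely identified with exact tensor functors to vector bundles, cf.\ \cite[appendix to lecture 19]{SW} and \cite[\S2]{LH}.

\section{Local isoshtukas with convergent Frobenius}\label{sec:local}

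We compare $\varphi$-modules over three rings of Laurent series. This leads to a description of the charts of $\Bun_H$ in which formal trivializations replace filtrations. Throughout the section we fix $S$, a pseudo-uniformizer $\varpi\in R$, and the spectral norm $|\cdot|$ on $R$ with $|\varpi|=1/2$. This norm is complete and satisfies $|a^q|=|a|^q$.

\subsection{Generalities on $\varphi$-modules}

\begin{definition}
Let $\Ah=R((z))$ and
\begin{align*}
\A^+&=\Bigl\{\sum\nolimits_{n\geq0}a_nz^n\ \Big|\ \sup\nolimits_n|a_n|\gamma^{-n}<\infty\text{ for some }\gamma\geq1\Bigr\},\qquad\A=\A^+[1/z],\\
\Rb&=\A^+\oplus\Bigl\{\sum\nolimits_{n\geq1}a_nz^{-n}\ \Big|\ |a_n|\gamma^n\to0\text{ for all }\gamma\geq1\Bigr\}.
\end{align*}
A $\varphi$-module over $B\in\{\A,\Ah,\Rb\}$ is a finite projective $B$-module with a bijective $\sigma$-linear endomorphism $\varphi$.
\end{definition}

Thus $\A^+=\varinjlim_mR\langle z/\varpi^m\rangle$ is the ring of germs of functions along $z=0$, and $\Rb$ is the ring of germs of functions on the punctured discs $0<|z|\leq|\varpi|^m$. We have $\breve E\subset\A\subset\Ah$ and $\A\subset\Rb$, and $\sigma$ is an automorphism of all these rings. The element $z$ is a non-zero-divisor in the Jacobson radical of $\A^+$, and the $z$-adic completion of $\A^+$ is $R[[z]]$.

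For a $\varphi$-module $M$ we write $H^0(M)$ and $H^1(M)$ for the kernel and cokernel of $\varphi-1$. Extensions of $M''$ by $M'$ are classified by $H^1(\Hom_B(M'',M'))$. An isocrystal $D$ over $\breve E$ has a slope decomposition $D=\bigoplus_\lambda D_\lambda$. If $s>0$ is sufficiently divisible, then $D_\lambda$ has a basis of vectors $e$ with $\varphi^se=z^{s\lambda}e$.

\begin{lemma}\label{lem:positive}
Let $M$ be a $\varphi$-module over $\A$ which is a successive extension of modules $D\otimes_{\breve E}\A$, where the isocrystals $D$ have positive slopes. Then $\varphi-1$ is bijective on $M\otimes\Ah$ and on $(M\otimes\Rb)/M$. In particular $H^i(M)=H^i(M\otimes\Rb)$ for $i=0,1$.
\end{lemma}

\begin{proof}
We may assume that $M=D\otimes\A$ with $D$ isoclinic. The map $\varphi^s-1$ is the product of the commuting maps $\varphi-1$ and $1+\varphi+\ldots+\varphi^{s-1}$, so it suffices to treat $\varphi^s-1$. After choosing a basis, we have to show that $1-T$ is bijective on $\Ah$ and on $\Rb/\A$, where $T=z^r\sigma^s$ with $r,s>0$.

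On $\Ah$ the series $\sum_mT^m$ converges $z$-adically and gives the inverse.

The group $\Rb/\A^+$ consists of the series $f=\sum_{n\geq1}a_nz^{-n}$ above. It is complete for the family of norms $\|f\|_\gamma=\max_n|a_n|\gamma^n$ with $\gamma\geq1$, and
\[
T^mf=\sum_{n>mr}a_n^{q^{sm}}z^{-(n-mr)}.
\]
Hence $\|Tf\|_\gamma\leq\|f\|_\gamma^{q^s}$, so $T$ is continuous. For $m\gg0$ we have $|a_n|\leq1$ for all $n>mr$, and then $\|T^mf\|_\gamma\leq\max_{n>mr}|a_n|\gamma^n$. Thus $T^mf\to0$, and $\sum_mT^m$ is inverse to $1-T$ on $\Rb/\A^+$. On the subgroup $\A/\A^+$ the map $T$ is locally nilpotent, so $1-T$ is bijective there too. It is therefore bijective on the quotient $\Rb/\A$.
\end{proof}

\subsection{The reverse slope filtration}

\begin{definition}
Let $D$ be an isocrystal and $M$ a $\varphi$-module over $B$. A framing of type $D$ on $M$ is a finite decreasing filtration $(M^{\geq\lambda})_{\lambda\in\mathbb{Q}}$ by $\varphi$-submodules, together with isomorphisms of $\varphi$-modules $\gr^\lambda M\cong D_\lambda\otimes B$.

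Let $\cC(B)$ be the tensor category of pairs $(D,M)$ with such a framing. A morphism consists of a morphism $f\colon D\to D'$ of isocrystals and a lift of $f$, by which we mean a filtered morphism of $\varphi$-modules $M\to M'$ inducing $f\otimes1$ on the graded pieces.
\end{definition}

Framed modules are free, because their graded pieces are.

\begin{lemma}\label{lem:framed}
a) The functor $\cC(\A)\to\cC(\Rb)$ is an equivalence of tensor categories.\\
b) For $(D,M)\in\cC(\A)$ the identity of $D$ has a unique lift $\iota_M\colon D\otimes\Ah\to M\otimes\Ah$. It is an isomorphism, functorial in $(D,M)$ and compatible with tensor products.
\end{lemma}

\begin{proof}
Let $(D,M)$ and $(D',M')$ be in $\cC(\A)$ and let $f\colon D\to D'$ be a morphism. Let $N\subset\Hom_\A(M,M')$ be the $\varphi$-module of maps sending $M^{\geq\lambda}$ into $M'^{>\lambda}$ for all $\lambda$. It is a successive extension of the modules $\Hom_{\breve E}(D_\lambda,D'_{\lambda'})\otimes\A$ with $\lambda'>\lambda$, so lemma \ref{lem:positive} applies to it.

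Choose a filtered $\A$-linear map $f_0\colon M\to M'$ inducing $f\otimes1$. Then $c=f_0-\varphi(f_0)$ lies in $N$. The lifts of $f$ over $B$ are the maps $f_0+n$ with
\[
n\in N\otimes B,\qquad(\varphi-1)n=c.
\]
By lemma \ref{lem:positive} this equation has exactly one solution for $B=\Ah$. This proves b): the lift is an isomorphism on graded pieces, and both compatibilities follow from uniqueness. By the same lemma every solution for $B=\Rb$ lies in $N$. Hence the functor in a) is fully faithful.

We prove essential surjectivity by induction on the number of slopes. Let $(D,M)\in\cC(\Rb)$ and let $\lambda$ be the largest slope of $D$. By induction $M/M^{\geq\lambda}=M''\otimes\Rb$ for a framed module $M''$ over $\A$. So $M$ is an extension of $M''\otimes\Rb$ by $D_\lambda\otimes\Rb$. Lemma \ref{lem:positive} applies to $\Hom_\A(M'',D_\lambda\otimes\A)$ and shows that this extension is defined over $\A$.
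\end{proof}

Conversely, every formal trivialization comes from a framing.

\begin{lemma}\label{lem:converge}
Let $M$ be a $\varphi$-module over $\A$, $D$ an isocrystal and $\iota\colon D\otimes\Ah\to M\otimes\Ah$ an isomorphism of $\varphi$-modules. Then $M$ has a unique framing of type $D$ with $\iota_M=\iota$. Its filtration is
\[
M^{\geq\lambda}=M\cap\iota(D_{\geq\lambda}\otimes\Ah).
\]
In particular, if $D$ is isoclinic then $\iota$ is defined over $\A$.
\end{lemma}

\begin{proof}
The graded pieces of a framing are free and $\A\to\Ah$ is injective. This gives the formula and the uniqueness.

For existence, choose $s>0$ and a basis $e_1,\ldots,e_h$ of $D$ with $\varphi^se_j=z^{r_j}e_j$. Let $r=\max_jr_j$, so that $\lambda=r/s$ is the largest slope. Put
\[
L=\bigoplus\nolimits_jR[[z]]\,\iota(e_j),\qquad M^+=M\cap L.
\]
By Beauville--Laszlo gluing \cite{BL}, $M^+$ is a finite projective $\A^+$-module with $M^+[1/z]=M$ and $M^+\otimes R[[z]]=L$. It is free, because $M^+/z=L/z$ is free and $z$ lies in the Jacobson radical.

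The $\sigma^{-s}$-linear map $\psi=z^r\varphi^{-s}$ multiplies $\iota(e_j)$ by $z^{r-r_j}$. So it preserves $L$ and $M$, and hence $M^+$. In a basis of $M^+$ it has the form $v\mapsto\sigma^{-s}(\Phi v)$ for a matrix $\Phi=\sum_n\Phi_nz^n$ with entries in $\A^+$. Choose $c,\gamma\geq1$ with $|\Phi_n|\leq c\gamma^n$ for all $n$, using maximum norms on vectors and matrices.

Suppose that $r_j=r$, and let $v=\sum_nv_nz^n\in R[[z]]^h$ be the coordinate vector of $\iota(e_j)$. It is fixed by $\psi$, so $\sigma^s(v)=\Phi v$. With $Q=q^s$ this gives
\[
|v_n|^Q\leq\max_{0\leq m\leq n}c\,\gamma^{n-m}|v_m|.
\]
Put $\alpha_N=\max_{n\leq N}|v_n|\gamma^{-n}$. For $n\leq N$ we obtain
\[
(|v_n|\gamma^{-n})^Q\leq|v_n|^Q\gamma^{-n}\leq c\,\alpha_N.
\]
Hence $\alpha_N^{Q-1}\leq c$ for all $N$. This means that $v$ has entries in $\A^+$.

The vectors $\iota(e_j)$ with $r_j=r$ thus lie in $M^+$. They are part of a basis modulo $z$, hence part of a basis of $M^+$. So $\iota$ identifies $D_\lambda\otimes\A$ with a $\varphi$-submodule of $M$ whose quotient $M''$ is free. It also induces an isomorphism $(D/D_\lambda)\otimes\Ah\cong M''\otimes\Ah$. We conclude by induction on the number of slopes.
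\end{proof}

\subsection{Charts of the stack of \textit{H}-bundles}\label{subsec:charts}

Let $\mathbf{D}_S$ be the open unit disc over $S$ with coordinate $z$, and let $\mathbf{D}_S^*$ be the punctured disc. The Fargues--Fontaine curve is $X_S=\mathbf{D}_S^*/\sigma^{\mathbb{Z}}$, and $\Bun_H(S)$ is the groupoid of $H$-bundles on $X_S$.

By a \emph{germ} we mean a bundle on one of the spaces $\{0<|z|\leq|\varpi|^m\}$, in the direct limit over $m$. The Frobenius translates of any such space exhaust $\mathbf{D}_S^*$. So a bundle on $X_S$ is the same as a germ $\cE$ with an isomorphism $\sigma^*\cE\cong\cE$. Every $\varphi$-module over $\A$ thus defines a vector bundle on $X_S$. An isoclinic isocrystal of slope $\lambda$ gives a semistable bundle of slope $-\lambda$. The element $b$ defines a tensor functor $D_b\colon\tau\mapsto(\tau\otimes\breve E,b\sigma)$ from $\operatorname{Rep}_EH$ to isocrystals, and hence an $H$-bundle $\cE_b$, which is graded by slopes.

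\begin{definition}[{\cite[\S V.3]{FS}}]
The v-sheaf $\tY_b$ parametrizes $H$-bundles $\cE$ on $X_S$, with an increasing $\mathbb{Q}$-filtration of the associated tensor functor and a graded isomorphism $\gr\,\cE\cong\cE_b$. Put $\cY_b=[\tY_b/J_b]$. There are morphisms
\[
\pi_b\colon\cY_b\to\Bun_H,\qquad q_b\colon\cY_b\to[*/J_b],
\]
and $\cE_b$ with its split filtration defines a section $s_b$ of $q_b$.
\end{definition}

In \cite{FS} these spaces are called $\widetilde{\cM}_b$ and $\cM_b$.

\begin{proposition}\label{prop:chart}
Functorially in $S$, the points of $\tY_b(S)$ are equivalent to triples $(\cP,\varphi,\iota)$ consisting of
\begin{itemize}
\item an $H$-torsor $\cP$ over $\operatorname{Spec}\A$,
\item an isomorphism $\varphi\colon\sigma^*\cP\to\cP$,
\item an isomorphism $\iota\colon(H,b\sigma)_{\Ah}\to(\cP,\varphi)_{\Ah}$.
\end{itemize}
The image of such a triple in $\Bun_H(S)$ is the germ of $(\cP,\varphi)$, and $J_b$ acts through $\iota$.
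\end{proposition}

\begin{proof}
The space $\{0<|z|\leq|\varpi|^m\}$ is an increasing union of affinoid annuli whose restriction maps have dense image. So $H^1(\mathcal{O})$ vanishes on it, and successive extensions of trivial vector bundles are trivial. It follows that a filtered vector bundle on $X_S$, whose associated graded bundle is identified with that of an isocrystal $D$, is the same as a framed $\varphi$-module of type $D$ over $\Rb$. The change of sign in the slopes turns increasing filtrations into decreasing ones.

Hence $\tY_b(S)$ is the groupoid of $E$-linear tensor functors $\operatorname{Rep}_EH\to\cC(\Rb)$ lifting $D_b$. Such functors are automatically exact, since this can be checked on graded pieces. By lemma \ref{lem:framed}a) we may replace $\cC(\Rb)$ by $\cC(\A)$.

By lemmas \ref{lem:framed}b) and \ref{lem:converge}, the functor $(D,M)\mapsto(D,M,\iota_M)$ is a tensor equivalence from $\cC(\A)$ to the category of triples $(D,M,\iota)$ as in lemma \ref{lem:converge}. It is full because a morphism of triples respects the filtrations described in that lemma, and induces the given map of isocrystals on graded pieces. A tensor functor to this category lifting $D_b$ is the same as a triple $(\cP,\varphi,\iota)$. None of these equivalences changes the underlying germ, and $J_b$ acts throughout by automorphisms of $D_b$.
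\end{proof}

We also need the following fact from \cite[\S V.3]{FS}, and recall the argument.

\begin{lemma}\label{lem:zero}
The section $s_b$ is a closed immersion with image $\pi_b^{-1}(\Bun_H^b)$.
\end{lemma}

\begin{proof}
It is a closed immersion by \cite[proposition V.3.6]{FS}, and it maps to $\Bun_H^b$. Conversely, consider a geometric point of $\tY_b$ with $\cE\cong\cE_b$. Let $\cV$ be the filtered vector bundle attached to a representation of $H$, and let $\lambda$ be its largest slope.

The first Harder--Narasimhan step of $\cV$ maps to the top quotient $\gr_\lambda\cV$, and both are semistable of slope $\lambda$ and of the same rank. The kernel is zero or semistable of slope $\lambda$. It is contained in a successive extension of semistable bundles of smaller slopes, so it is zero. Hence the top quotient splits off, and by induction the whole filtration splits. The splitting is unique, as there are no non-zero maps from larger to smaller slopes. It is therefore functorial and compatible with tensor products, so the point lies on $s_b$.
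\end{proof}

\section{Global \textit{G}-shtukas and the Igusa stack}\label{sec:global}

This section recalls the two global moduli problems and their adelic level structures.

\subsection{The moduli space of global \textit{G}-shtukas}

A global $G$-shtuka over a scheme $T$ consists of legs $c_i\in C(T)$ for $i\in I$, a $\cG$-bundle $\cE$ on $C\times T$, and an isomorphism between $\sigma^*\cE$ and $\cE$ away from the graphs of the legs. The shtukas bounded by $V$ with a given level structure form a Deligne--Mumford stack locally of finite type. It carries the Satake sheaf $\cS_V$, normalized to be perverse on the fibers over $C^I$, see \cite{Laf}. We define $R\Gamma_c(\Sht,\cS_V)$ as the direct limit, over all levels, of the compactly supported cohomology of the geometric generic fiber.

The cohomology groups are smooth representations of $G(\Ad)$. By Xue's theorem \cite{Xue} the cohomology sheaves are ind-lisse over the locus of good legs, and the partial Frobenius morphisms give a commuting action of $W_F^I$. We restrict this action to $W$.

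\subsection{The Igusa stack and its adelic level structures}

\begin{definition}[\cite{LH}]
Let $\Bun_{G,U}(S)$ be the groupoid of $\cG$-bundles $\cE$ on $U_S$ with an isomorphism $\varphi\colon\sigma^*\cE\to\cE$.
\end{definition}

This is a small v-stack by \cite[theorem A]{LH}. The space $\mathbf{D}_S\otimes_{\Fq}\mathbb{F}_Z$ is an open neighborhood of $Z$ in $C_S$. Restriction to $\mathbf{D}_S^*\otimes_{\Fq}\mathbb{F}_Z$ defines a morphism
\[
\loc\colon\Bun_{G,U}\to\Bun_H.
\]

\begin{definition}
A full level structure $\eta$ on $(\cE,\varphi)$ is a compatible system of isomorphisms $(\cG,\sigma)\cong(\cE,\varphi)$ over the rings $\mathcal{O}_N\otimes_{\Fq}R$, for all finite subschemes $N\subset U$. The Igusa stack $\cI$ parametrizes triples $(\cE,\varphi,\eta)$. We write $\loc_\infty\colon\cI\to\Bun_H$ for the induced morphism.
\end{definition}

By Lang's theorem $\cI\to\Bun_{G,U}$ is a torsor under the profinite group $K_0$.

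\begin{construction}\label{con:hecke}
Let $Z_1$ be a finite set of closed points of $U$, and put $K_0^{Z_1}=\prod_{u\notin Z\cup Z_1}\cG(O_u)$. The stack $\cI/K_0^{Z_1}$ parametrizes points of $\Bun_{G,U}$ with a trivialization on the formal neighborhood of $Z_1$. Apply lemma \ref{lem:converge} at the places of $Z_1$, with isocrystals of slope zero. It shows that this trivialization converges on a small disc, and $\varphi$ extends it to the whole open unit disc. Conversely, a trivialization on the punctured disc allows us to glue in the trivial bundle. Thus
\[
\cI/K_0^{Z_1}\ \cong\ \Bun_{G,U\setminus Z_1}\times_{\prod_{u\in Z_1}\Bun_{G_{F_u}}}*,
\]
where $*$ maps to the trivial bundle. The group $G(F_{Z_1})$ acts on the right-hand side. For growing $Z_1$ these actions combine to an action of $G(\Ad^Z)$ on $\cI$. An element $g$ acts in the usual way, by regluing $\cE$ at the places where $g$ is not integral and changing $\eta$. This does not affect the discs around $Z$, so $\loc_\infty$ is invariant.
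\end{construction}

\section{Igusa varieties as fiber products}\label{sec:igusa}

We now combine proposition \ref{prop:chart} with gluing on the curve. For $B\in\{\A^+,\A,\Ah\}$ we write $B_Z=B\otimes_{\Fq}\mathbb{F}_Z$. Then $\A_Z^+$ is the ring of germs of functions on $C_S$ along $Z$, and $G$-torsors over $\A_Z$ are $H$-torsors over $\A$.

\subsection{Igusa varieties at infinite level}

\begin{definition}
For a perfect $k$-algebra $R$, let $\Ig^b(R)$ classify quadruples $(\cE,\varphi,\eta,\iota)$ consisting of
\begin{itemize}
\item a $\cG$-bundle $\cE$ on the scheme $U_R$ with an isomorphism $\varphi\colon\sigma^*\cE\to\cE$,
\item a full level structure $\eta$,
\item an isomorphism $\iota\colon(G,b\sigma)\to(\cE,\varphi)$ over $R((z))\otimes_{\Fq}\mathbb{F}_Z$.
\end{itemize}
The group $J_b$ acts through $\iota$, and $G(\Ad^Z)$ acts by regluing.
\end{definition}

Gluing in the trivial bundle along $\iota$ turns such a quadruple into a global shtuka on $C_R$, whose local shtukas at $Z$ are identified with those defined by $b$. So $\Ig^b$ is the perfect Igusa variety at infinite level of \cite[theorem 1.4]{HK}. In the setting of \cite{N} it is the limit of the tower of Igusa varieties constructed there.

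By the cited theorem, $\Ig^b$ is a scheme. Its quotients by sufficiently small compact open subgroups $K'\subset J_b\times G(\Ad^Z)$ are perfections of Deligne--Mumford stacks locally of finite type over $k$, with finite \'etale transition maps. As usual we put
\[
H^n_c(\Ig^b,\Lambda)=\varinjlim_{K'}H^n_c(\Ig^b/K',\Lambda).
\]

\subsection{The period morphism}

We use the following GAGA theorem \cite[theorem H]{LH}: analytification is an equivalence between vector bundles on $C_R$ and vector bundles on $C_S$. It preserves and reflects exactness, since every closed point of $C_R$ lies in the image of $C_S$. So the same holds for $\cG$-bundles.

\begin{lemma}\label{lem:glue}
a) A $\cG$-bundle on $C_R$ is the same as a triple consisting of a $\cG$-bundle on $U_S$, a $\cG$-torsor over $\A_Z^+$, and an isomorphism between their germs on the punctured discs around $Z$.\\
b) Let $\cE$ and $\cE'$ be $\cG$-bundles on $C_R$. An isomorphism between them over $U_R$ is the same as a pair of isomorphisms, over $U_S$ and over $\A_Z$, with the same germ.
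\end{lemma}

\begin{proof}
a) By GAGA we may work on $C_S$. For every $m$ this space has the open cover consisting of $U_S$ and the affinoid discs $|z|\leq|\varpi|^m$ around $Z$. Bundles on the latter are torsors over $R\langle z/\varpi^m\rangle\otimes\mathbb{F}_Z$. Torsors are finitely presented, so we can pass to the direct limit over $m$.

b) By the Tannakian formalism it suffices to prove the corresponding statement for sections of a vector bundle $\cV$ on $C_R$. By GAGA,
\[
H^0(U_R,\cV)=\varinjlim_nH^0(C_R,\cV(nZ))=\varinjlim_nH^0(C_S,\cV(nZ)).
\]
The right-hand side consists of the sections over $U_S$ whose germ lies in $\cV\otimes\A_Z$.
\end{proof}

\begin{construction}
Let $S=\Spa(R,R^+)$ and $(\cE,\varphi,\eta,\iota)\in\Ig^b(R)$. The analytification of $(\cE,\varphi,\eta)$ is a point of $\cI(S)$. The restriction of $(\cE,\varphi)$ to $\A_Z$, together with $\iota$, is a point of $\tY_b(S)$ by proposition \ref{prop:chart}. This defines the \emph{period morphism} $(\Ig^b)^\Diamond\to\tY_b$. The two points have the same germ, hence the same image in $\Bun_H(S)$.
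\end{construction}

\begin{theorem}\label{thm:fiber}
The resulting morphism
\[
(\Ig^b)^\Diamond\longrightarrow\cI\times_{\Bun_H}\tY_b
\]
is an isomorphism. It is equivariant for $G(\Ad^Z)$ acting on the first factor and $J_b$ acting on the second.
\end{theorem}

\begin{proof}
We show that $\Ig^b(R)$ is equivalent to the groupoid of $S$-points of the fiber product. By proposition \ref{prop:chart}, such a point consists of $(\cE^{an},\varphi^{an},\eta)\in\cI(S)$, a triple $(\cP,\varphi_\cP,\iota)$ over $\A_Z$, and an isomorphism $\alpha$ between the germs of $\cE^{an}$ and $\cP$ which is compatible with the Frobenius structures.

\textbf{Claim 1:} Pairs $(\cE,\iota)$, consisting of a $\cG$-bundle on $U_R$ and a trivialization over $\Ah_Z$, are equivalent to quadruples $(\cE^{an},\cP,\alpha,\iota)$ without Frobenius structures.

By Beauville--Laszlo gluing on $C_R$, a pair $(\cE,\iota)$ is the same as a bundle $\overline\cE$ on $C_R$ with a trivialization over $R[[z]]\otimes\mathbb{F}_Z$. By Beauville--Laszlo gluing for $\A_Z^+$, a pair $(\cP,\iota)$ is the same as a torsor over $\A_Z^+$ with a trivialization over the same ring. So the claim follows from lemma \ref{lem:glue}a).

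\textbf{Claim 2:} Under this equivalence the Frobenius structures correspond.

Apply lemma \ref{lem:glue}b) to $\sigma^*\overline\cE$ and $\overline\cE$. It shows that isomorphisms $\varphi\colon\sigma^*\cE\to\cE$ over $U_R$ are the same as pairs $(\varphi^{an},\varphi_\cP)$ compatible with $\alpha$. The requirement that $\iota$ transforms $b\sigma$ into the Frobenius is the same condition over $\Ah_Z$ on both sides.

Finally, level structures are data over the rings $\mathcal{O}_N\otimes R$, and are therefore the same for $\cE$ and $\cE^{an}$. This proves that the morphism is an isomorphism. The group $J_b$ changes only $\iota$. Regluing at points of $U$ commutes with analytification and does not change $(\cP,\varphi_\cP,\iota)$. This gives the equivariance.
\end{proof}

This proves main theorem \ref{main1}a).

\section{Representations in cohomology}\label{sec:cohom}

We first recall how the charts compute costalks on $\Bun_H$. Together with theorem \ref{thm:fiber} this determines the costalks of the direct image from the Igusa stack. Mantovan's formula then arises from the filtration of this direct image by local cohomology.

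\subsection{Sheaves on the stack of \textit{H}-bundles}

For a small v-stack $X$ we write $D(X)$ for the category of sheaves used in \cite{LH}. It is obtained from Scholze's Berkovich motives \cite{S2} by extension of scalars along the $\ell$-adic realization $D_{mot}(k)\to D(\Lambda)$, and it has the six operations. For torsion coefficients it consists of overconvergent \'etale sheaves, compatibly with pullback, tensor product and lower shriek \cite[\S2]{S3}. All functors are derived. We write $D(J_b)$ for the derived category of smooth representations of $J_b$ over $\Lambda$.

The following facts are proved in \cite{FS} for torsion coefficients. Their motivic versions \cite{S3} pass to $D(-)$ by extension of scalars.

\begin{theorem}[Fargues--Scholze, Scholze]\label{thm:FS}
a) The morphisms $\pi_b$ and $q_b$ are cohomologically smooth.\\
b) Pullback along the natural morphism $t_b\colon[*/J_b]\to\Bun_H^b$ is an equivalence $D(\Bun_H^b)\cong D(J_b)$. An object of $D(\Bun_H)$ is compact if and only if its restrictions to the strata are compact and almost all zero.\\
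c) If $j$ is the open complement of $s_b$ in $\cY_b$, then $q_{b!}\,j_*=0$.
\end{theorem}

For a) and b) see \cite[chapter V]{FS} and \cite[theorem 3.1]{S3}. Part c) is shown in the proof of \cite[theorem V.5.1]{FS}, as follows. The complement of the origin in $\tY_b$ is a spatial diamond. After base change to $\Spa k((t))$ it has two ends, and the origin fills in one of them. So $q_{b!}j_*$ computes cohomology with a support condition at only one end, and this vanishes by \cite[theorem IV.5.3]{FS}. That vanishing theorem also holds for motivic sheaves, see \cite[\S2]{S3}.

From now on we identify $D(\Bun_H^b)$ with $D(J_b)$ by means of $t_b^*$.

\begin{proposition}\label{prop:contract}
There is a natural isomorphism $i_b^!A\cong q_{b!}\,\pi_b^*A$ for $A\in D(\Bun_H)$.
\end{proposition}

\begin{proof}
By lemma \ref{lem:zero}, $t_b$ is the base change of $\pi_b$ along $i_b$. As $\pi_b$ is cohomologically smooth, we get $t_b^*i_b^!A\cong s_b^!\pi_b^*A$. Now apply $q_{b!}$ to the triangle
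\[
s_{b*}s_b^!\pi_b^*A\longrightarrow\pi_b^*A\longrightarrow j_*j^*\pi_b^*A.
\]
The first term becomes $s_b^!\pi_b^*A$, because $q_bs_b=\mathrm{id}$. The third becomes zero by theorem \ref{thm:FS}c).
\end{proof}

\subsection{Cohomology of Igusa varieties}\label{subsec:costalk}

We need the standard comparison between algebraic and analytic cohomology. It is only required for constant coefficients.

\begin{lemma}\label{lem:compare}
Let $Y$ be the perfection of a Deligne--Mumford stack locally of finite type over $k$. Then $R\Gamma_c(Y^\Diamond,\Lambda)\cong R\Gamma_c(Y,\Lambda)$, compatibly with pushforward along \'etale maps and pullback along finite \'etale maps.
\end{lemma}

\begin{proof}
Both sides arise by extension of scalars from $\mathbb{Z}_\ell$, and both turn \v{C}ech nerves of \'etale covers into colimits. So it suffices to construct a functorial isomorphism with coefficients $\mathbb{Z}_\ell$ for separated schemes $Y$ of finite type. Modulo $\ell^n$ this is \cite[proposition 27.5]{S1}. To pass to the limit over $n$, it is enough to know that $R\Gamma_c(Y^\Diamond,\mathbb{Z}_\ell)$ is a perfect complex.

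This holds for smooth proper $Y$, because $Y^\Diamond\to*$ is then proper and cohomologically smooth. In general we use induction on the dimension. By excision we may assume that $Y$ is integral, and we may shrink it. By Gabber's refinement of de Jong's theorem \cite[theorem 2.1]{IT} we may then assume that $Y$ has a finite \'etale cover $Y'$ of degree prime to $\ell$, which up to universal homeomorphism is a dense open subscheme of a smooth proper scheme. The complex attached to $Y'$ is perfect by excision and induction. The complex attached to $Y$ is a direct summand of it.
\end{proof}

Let $R\Gamma_c(\Ig^b,\Lambda)\in D(J_b)$ be the direct image with compact supports of $\Lambda$ along $[(\Ig^b)^\Diamond/J_b]\to[*/J_b]$. The direct image of $\Lambda$ along a profinite torsor is the direct limit of the direct images along its finite quotients. So lemma \ref{lem:compare} shows that the cohomology groups of this complex are the representations $H^n_c(\Ig^b,\Lambda)$ of section \ref{sec:igusa}.

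The functor $\loc_!$ is defined in \cite{LH}. Since $\cI\to\Bun_{G,U}$ is a profinite torsor, we can also form
\[
\cF=\loc_{\infty!}\Lambda\in D(\Bun_H).
\]
The group $G(\Ad^Z)$ acts on $\cF$ and on $R\Gamma_c(\Ig^b,\Lambda)$. On complexes we regard this as an action of the abstract group. On all cohomology groups below it is smooth.

\begin{theorem}\label{thm:costalk}
For every $b\in B(H)$ there is a $G(\Ad^Z)$-equivariant isomorphism
\[
i_b^!\cF\cong R\Gamma_c(\Ig^b,\Lambda)\qquad\text{in }D(J_b).
\]
\end{theorem}

\begin{proof}
Divide the isomorphism of theorem \ref{thm:fiber} by $J_b$. It shows that the period morphism $\mathrm{per}\colon[(\Ig^b)^\Diamond/J_b]\to\cY_b$ is the base change of $\loc_\infty$ along $\pi_b$. Proposition \ref{prop:contract} and base change give
\[
i_b^!\cF\cong q_{b!}\,\pi_b^*\,\loc_{\infty!}\Lambda\cong q_{b!}\,\mathrm{per}_!\Lambda=R\Gamma_c(\Ig^b,\Lambda).
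\]
The first isomorphism is natural in $\cF$, and the second comes from a $G(\Ad^Z)$-equivariant cartesian square.
\end{proof}

This proves main theorem \ref{main1}b).

\subsection{Hecke operators and moduli spaces of local shtukas}

Let $\mathrm{Hck}_V$ be the stack of modifications $\cE\dashrightarrow\cE'$ between points of $\Bun_H=\prod_{x\in Z}\Bun_{G_{F_x}}$ which are bounded by $V$, where the $i$-th leg lies on the Fargues--Fontaine curve of $F_{x_i}$. Let $h_1$ and $h_2$ be the projections to $\cE$ and $\cE'$. The Hecke operator is
\[
T_V(A)=h_{2!}(h_1^*A\otimes\cS_V),
\]
formed relative to the legs and normalized as in \cite{LH}. Passing to a geometric fiber over the legs, we regard $T_V$ as an endofunctor of $D(\Bun_H)$ with an action of $W$. It is left and right adjoint to $T_{V^\vee}$, compatibly with $W$. The kernel of $T_{V^\vee}$ is $\DD\cS_V$ with the two bundles interchanged. For these facts see \cite[proposition VI.8.2 and \S IX.2]{FS} and \cite{S3}.

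\begin{theorem}[{Li-Huerta \cite[theorems D and E]{LH}}]\label{thm:LH}
Let $\Sht_{K_0}$ be the moduli space of global $G$-shtukas bounded by $V$, with infinite level at $Z$ and no level elsewhere. There is a natural isomorphism of complexes of smooth $G(F_Z)$-representations
\[
R\Gamma_c(\Sht_{K_0},\cS_V)\cong i_1^*\,T_V\,\loc_!\Lambda,
\]
which is $W$-equivariant on cohomology groups. It arises by base change from a presentation of the analytified moduli space as the fiber product, over $\Bun_H$, of $\Bun_{G,U}$ and a stack of local shtukas.
\end{theorem}

We take this isomorphism as the definition of the $W$-action on the complex on the left. The comparison in \cite{LH} with an action of the global Weil groups on the complex is not needed.

\begin{corollary}\label{cor:LH}
There is a $G(\Ad)\times W$-equivariant isomorphism $R\Gamma_c(\Sht,\cS_V)\cong i_1^*T_V\cF$.
\end{corollary}

\begin{proof}
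Apply theorem \ref{thm:LH} to $Z\sqcup Z_1$, with no modification at the places of $Z_1$. By construction \ref{con:hecke} and base change we obtain a $G(F_{Z\cup Z_1})\times W$-equivariant isomorphism
\[
R\Gamma_c(\Sht_{K_0^{Z_1}},\cS_V)\cong i_1^*T_V\cF_{Z_1},
\]
where $\cF_{Z_1}\in D(\Bun_H)$ is the direct image with compact supports of $\Lambda$ from $\cI/K_0^{Z_1}$.

The morphism from the analytified moduli space to $\Bun_{G,U}$ alters a shtuka only on the discs around $Z$. Hence the fiber product presentations for different $Z_1$ are the pullbacks of one another along the maps between the stacks $\cI/K_0^{Z_1}$. So the isomorphisms are compatible, and we pass to the direct limit, using $\varinjlim\cF_{Z_1}=\cF$. Every element of $G(\Ad)$ lies in $G(F_{Z\cup Z_1})\times K_0^{Z_1}$ for all large $Z_1$, which gives the equivariance.
\end{proof}

\begin{definition}
For a compact open subgroup $K\subset G(F_Z)$, let $\cM_{b,K}$ be the quotient by $K$ of the fiber of $\mathrm{Hck}_V$ over $(\cE,\cE')=(\cE_b,\cE_1)$ and over the chosen geometric point of the space of legs. Let $B(V)$ be the set of $b\in B(H)$ for which it is non-empty.
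\end{definition}

These are the moduli spaces of local shtukas of \cite[\S IX.3]{FS}. They take the place of the generic fibers of Rapoport--Zink spaces and their towers of coverings, cf.\ \cite{HV}. The set $B(V)$ is finite, because it is the image in $|\Bun_H|$ of the quasi-compact fiber of $h_2$ over $\cE_1$.

\begin{proposition}\label{prop:adjoint}
Let $K$ run through the open pro-$p$ subgroups of $G(F_Z)$. Each complex $R\Gamma_c(\cM_{b,K},\DD\cS_V)$ is a compact object of $D(J_b)$. For $\rho\in D(J_b)$ there is a natural $G(F_Z)\times W$-equivariant isomorphism
\[
i_1^*\,T_V\,i_{b*}\rho\cong\varinjlim_KR\Hom_{J_b}\bigl(R\Gamma_c(\cM_{b,K},\DD\cS_V),\rho\bigr).
\]
\end{proposition}

\begin{proof}
The sheaf $A_K=i_{1!}\cInd_K^{G(F_Z)}\Lambda$ is the direct image with compact supports of $\Lambda$ along $[*/K]\to\Bun_H$. Base change and the projection formula give
\[
i_b^*T_{V^\vee}A_K=R\Gamma_c(\cM_{b,K},\DD\cS_V).
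\]
The functor $T_{V^\vee}$ preserves compact objects, since its right adjoint $T_V$ commutes with colimits. So this complex is compact by theorem \ref{thm:FS}b). By adjunction,
\[
(i_1^*T_Vi_{b*}\rho)^K=R\Hom(A_K,T_Vi_{b*}\rho)=R\Hom_{J_b}(i_b^*T_{V^\vee}A_K,\rho).
\]
These identifications respect $W$. They are natural in $A_K$, hence compatible with inclusion and conjugation of the subgroups $K$. It remains to take the direct limit.
\end{proof}

\subsection{Mantovan's formula}\label{subsec:formula}

\begin{proof}[Proof of main theorem \ref{main2}]
The subsets $\{b'\mid b'\leq b\}$ of $|\Bun_H|=B(H)$ are finite and open \cite[\S III.2]{FS}, and $b'<b$ implies $d_{b'}<d_b$. So the union $\Bun_H^{\geq m}$ of the strata with $d_b\geq m$ is closed. Moreover $\Bun_H^{\geq m}\setminus\Bun_H^{\geq m+1}$ is the disjoint union of the strata with $d_b=m$, each of which is open in it. Let $a_m$ be the inclusion of $\Bun_H^{\geq m}$, and put
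\[
\mathrm{Fil}^m\cF=a_{m*}a_m^!\cF.
\]
This is a decreasing $G(\Ad^Z)$-equivariant filtration with $\mathrm{Fil}^0\cF=\cF$.

Choose an open substack $\mathcal{U}\subset\Bun_H$ which contains $B(V)$ and consists of finitely many strata. On $\mathcal{U}$ the filtration is finite, and the excision triangles give
\[
(\gr^m\cF)|_{\mathcal{U}}\cong\bigoplus_{b\in|\mathcal{U}|,\ d_b=m}(i_{b*}i_b^!\cF)|_{\mathcal{U}}.
\]
The projection $h_1$ maps the fiber of $h_2$ over $\cE_1$ into $\mathcal{U}$. So by base change the functor $i_1^*T_V$ factors through restriction to $\mathcal{U}$.

We apply this functor. By corollary \ref{cor:LH} we obtain a finite $G(\Ad)\times W$-equivariant filtration on $R\Gamma_c(\Sht,\cS_V)$. By theorem \ref{thm:costalk} its graded pieces are
\[
\gr^m\cong\bigoplus_{b\in|\mathcal{U}|,\ d_b=m}i_1^*\,T_V\,i_{b*}\,R\Gamma_c(\Ig^b,\Lambda).
\]
Proposition \ref{prop:adjoint} puts the summands into the stated form. It also shows that those with $b\notin B(V)$ vanish.
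\end{proof}

\begin{remark}
The set $Z$ is only auxiliary. If no leg lies at $x\in Z$, then every $b\in B(V)$ is trivial at $x$, and the factor of $\cM_{b,K}$ at $x$ is the discrete set $G(F_x)/K_x$. The trivialization $\iota$ at $x$ is then an ordinary full level structure.
\end{remark}

Let $\cH(J_b)$ be the Hecke algebra of $J_b$ over $\Lambda$. For $K$ as in proposition \ref{prop:adjoint}, consider the Bernstein--Zelevinsky dual
\[
P_{b,K}=R\Hom_{J_b}\bigl(R\Gamma_c(\cM_{b,K},\DD\cS_V),\cH(J_b)\bigr).
\]

\begin{corollary}\label{cor:tor}
The summand of $b$ in main theorem \ref{main2} is equivariantly isomorphic to
\[
\varinjlim_K\ P_{b,K}\otimes^L_{\cH(J_b)}R\Gamma_c(\Ig^b,\Lambda).
\]
\end{corollary}

\begin{proof}
The natural map $R\Hom_{J_b}(A,\cH(J_b))\otimes^L_{\cH(J_b)}\rho\to R\Hom_{J_b}(A,\rho)$ is an isomorphism if $A=\cInd_{J'}^{J_b}\Lambda$ for an open pro-$p$ subgroup $J'$. Hence it is an isomorphism for every compact $A$. Now use the compactness in proposition \ref{prop:adjoint}.
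\end{proof}

\subsection{Virtual representations and vanishing cycles}

From now on $\Lambda=\Qlb$. Let $\Xi$ be a subgroup of $Z_G(\Ad^Z)$, where $Z_G$ is the center of $G$, on which the degree map to $\Hom(X_F^*(G),\mathbb{Z})$ is injective.

\begin{corollary}\label{cor:virtual}
Assume that $\Ig^b/\Xi$ is quasi-compact for all $b\in B(V)$. Then
\[
\sum_n(-1)^nH^n_c(\Sht/\Xi,\cS_V)=\sum_{b\in B(V)}\sum_{d,e,f}(-1)^{d+e+f}\varinjlim_K\operatorname{Ext}^d_{J_b}\bigl(H^e_c(\cM_{b,K},\DD\cS_V),H^f_c(\Ig^b/\Xi,\Lambda)\bigr)
\]
in the Grothendieck group of admissible $G(\Ad)$-representations with a commuting action of $W$.
\end{corollary}

\begin{proof}
Take derived $\Xi$-coinvariants in main theorem \ref{main2}. By proposition \ref{prop:adjoint} this commutes with the functors $R\Hom_{J_b}(R\Gamma_c(\cM_{b,K},\DD\cS_V),-)$. The group $\Xi$ shifts the degrees of bundles, so it acts freely on the sets of connected components. Hence there is no higher homology, and the coinvariants compute the cohomology of $\Sht/\Xi$ and of $\Ig^b/\Xi$.

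By assumption $H^f_c(\Ig^b/\Xi,\Lambda)$ is an admissible representation of $J_b\times G(\Ad^Z)$. By results of Bernstein, the category of smooth $J_b$-representations is locally noetherian and of finite global dimension. So the cohomology groups of the compact complex $R\Gamma_c(\cM_{b,K},\DD\cS_V)$ have finite resolutions by finitely generated projectives. It follows that all terms on the right are admissible and that almost all of them vanish. The identity is now the additivity of Euler characteristics, applied to the filtration of main theorem \ref{main2} and to the canonical truncations of both arguments of $R\Hom$.
\end{proof}

\begin{remark}
The hypothesis of the corollary does not imply properness. For suitable $\Xi$ it holds for the unit groups of division algebras considered in \cite{HK}, whose moduli spaces of shtukas need not be proper \cite{Lau}.
\end{remark}

We end with the last problem of \cite{N}. It asks whether $R\Gamma_c(\mathbf{M}_b,R\Psi\Lambda)$ equals the compactly supported cohomology of the generic fiber of the Rapoport--Zink space. The following example shows that it does not, and indicates why a dual appears in our formula.

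\begin{example}
Consider the group $GL_h$ over $E$ with $h\geq2$, the cocharacter $(1,0,\ldots,0)$ and the basic class $b$. The Rapoport--Zink space is the Lubin--Tate space
\[
\coprod_{\mathbb{Z}}\operatorname{Spf}k[[\zeta,t_1,\ldots,t_{h-1}]].
\]
The group $J_b$ is the unit group of a division algebra. It permutes the components transitively, with stabilizer its maximal compact subgroup $J_b^0$. Put $\Pi=\cInd_{J_b^0}^{J_b}\Lambda$. The reduced fiber $\mathbf{M}_b$ is a discrete set, and the geometric generic fiber $\cM$ is a disjoint union of open polydiscs. Hence
\[
R\Gamma_c(\mathbf{M}_b,R\Psi\Lambda)=\Pi,\qquad R\Gamma_c(\cM,\Lambda)=\Pi(1-h)[2-2h].
\]
These complexes are not isomorphic. On the other hand $R\Gamma_c(\cM,\DD\Lambda)=\Pi$, and so
\[
R\Hom_{J_b}\bigl(R\Gamma_c(\cM,\DD\Lambda),\cH(J_b)\bigr)\cong\Pi\cong R\Gamma_c(\mathbf{M}_b,R\Psi\Lambda).
\]
Thus in this case the dual complex of corollary \ref{cor:tor} is the local term of \cite{N}. Dualities of this kind for Rapoport--Zink towers were studied by Mieda \cite{Mi}. We do not prove such a term-by-term comparison in general, and the results above do not depend on one.
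\end{example}

\begin{thebibliography}{GHILZ}

\bibitem[BL]{BL} A. Beauville and Y. Laszlo, \emph{Un lemme de descente}, C. R. Acad. Sci. Paris S\'er. I Math. 320 (1995).

\bibitem[CHZ]{CHZ} A. Caraiani, L. Hamann and M. Zhang, \emph{Intersection cohomology of Igusa stacks}, arXiv:2607.25889.

\bibitem[DHKZ]{DHKZ} P. Daniels, P. van Hoften, D. Kim and M. Zhang, \emph{Igusa stacks and the cohomology of Shimura varieties}, arXiv:2408.01348.

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. 134 (1998).

\bibitem[EX]{EX} A. Eteve and C. Xue, \emph{Nearby cycles commute with proper direct image on stacks of shtukas}, arXiv:2409.16474.

\bibitem[FS]{FS} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[GHILZ]{GHILZ} I. Gleason, L. Hamann, A. B. Ivanov, J. Louren\c{c}o and K. Zou, \emph{On the schematic and analytic constructions of the local Langlands category}, arXiv:2606.02799.

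\bibitem[GIZ]{GIZ} I. Gleason, A. B. Ivanov and F. Zillinger, \emph{Meromorphic vector bundles on the Fargues--Fontaine curve}, arXiv:2307.00887.

\bibitem[HK]{HK} P. Hamacher and W. Kim, \emph{Point counting on Igusa varieties for function fields}, arXiv:2208.01069.

\bibitem[HT]{HT} M. Harris and R. Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Studies 151, Princeton, 2001.

\bibitem[HV]{HV} U. Hartl and E. Viehmann, \emph{The generic fiber of moduli spaces of bounded local $G$-shtukas}, arXiv:1712.07936.

\bibitem[IT]{IT} L. Illusie and M. Temkin, \emph{Gabber's modification theorem (log smooth case)}, Expos\'e X in Ast\'erisque 363--364 (2014).

\bibitem[Ko]{Ko} T. Koshikawa, \emph{On the generic part of the cohomology of local and global Shimura varieties}, arXiv:2106.10602.

\bibitem[Laf]{Laf} V. Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale}, J. Amer. Math. Soc. 31 (2018).

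\bibitem[Lau]{Lau} E. Lau, \emph{On degenerations of $\mathcal{D}$-shtukas}, Duke Math. J. 140 (2007).

\bibitem[LH]{LH} S. D. Li-Huerta, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $z$-adique globale}, arXiv:2602.04978.

\bibitem[LS]{LS} K.-W. Lan and B. Stroh, \emph{Nearby cycles of automorphic \'etale sheaves}, Compos. Math. 154 (2018).

\bibitem[Man]{Man} E. Mantovan, \emph{On the cohomology of certain PEL-type Shimura varieties}, Duke Math. J. 129 (2005).

\bibitem[Mi]{Mi} Y. Mieda, \emph{Zelevinsky involution and $\ell$-adic cohomology of the Rapoport--Zink tower}, preprint, 2014.

\bibitem[N]{N} S. Neupert, \emph{Foliations and the cohomology of moduli spaces of bounded global $G$-shtukas}, arXiv:1610.05935.

\bibitem[S1]{S1} P. Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[S2]{S2} P. Scholze, \emph{Berkovich motives}, arXiv:2412.03382.

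\bibitem[S3]{S3} P. Scholze, \emph{Geometrization of the local Langlands correspondence, motivically}, arXiv:2501.07944.

\bibitem[SW]{SW} P. Scholze and J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Studies 207, Princeton, 2020.

\bibitem[Xue]{Xue} C. Xue, \emph{Smoothness of cohomology sheaves of stacks of shtukas}, arXiv:2012.12833.

\end{thebibliography}

\end{document}
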